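\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{main1}{Theorem~\ref{thm:class}}
\newtheorem*{main2}{Theorem~\ref{thm:via}}
\newtheorem*{main3}{Theorem~\ref{thm:hyp}}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Isotopies and hyperbolicity of weaves with any number of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K32, 20F36}
\keywords{Links in thickened surfaces, Hyperbolic links, Pseudolines}

\begin{abstract}
Yoshida determined the isotopy classes and the hyperbolicity of weaves with two directions in the thickened torus.
We solve both problems on every closed orientable surface of positive genus, for all link diagrams that lift to families of lines crossing pairwise at most once.
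The lines need not be straight.
The main step is that a tangle in which any two strands cross at most once is determined by its subtangles with at most three strands.
When the lines are geodesics, isotopic links are isotopic through links of the same kind, and an example shows that this fails without straightness.
We also exclude essential Conway spheres.
\end{abstract}

\maketitle

\section{Introduction}

Many woven materials have more than warps and wefts.
A kagome basket has threads in three directions, and the threads of a fabric can bend without acquiring new crossings.
Following Grishanov, Meshkov, and Omel'chenko \cite{GMO}, one studies a doubly periodic fabric as a link in $T^2\times I$, where $I=[0,1]$.

For weaves made of vertical and horizontal closed geodesics, Yoshida \cite{Yos} proved two theorems.
Isotopic weaves are related by translations and interchanges of adjacent comparable components.
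The only obstructions to hyperbolicity are a decomposition into layers and a pair of components that can be made parallel.
Certain regular weaves had been classified by Fukuda, Kotani, and Mahmoudi \cite{FKM}.
Related hyperbolicity criteria are known for geodesic links in the 3-torus \cite{Hui}, and for lifts of filling curves to Seifert fibered spaces over hyperbolic bases \cite{FH, CR, CRY}.

We remove the restrictions on the number of directions, on the genus, and on straightness.
Let $\Sigma$ be a closed oriented surface of genus $g\geq 1$ with a metric of constant curvature.
Let $\wt\Sigma$ be its universal cover, with deck group $\Gamma$.
A \emph{thread} of a link $L\subset\Sigma\times I$ is a component of its preimage in $\wt\Sigma\times I$, and the \emph{shadow} of a thread is its projection to $\wt\Sigma$.
We call a non-empty smooth link a \emph{pseudo-weave} if
\begin{itemize}
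\item each thread projects diffeomorphically onto a properly embedded line, and
\item any two shadows are disjoint, are equal, or cross transversely at one point.
\end{itemize}
It is a \emph{weave} if the shadows are geodesics.
Thus any system of primitive closed curves in minimal position gives a pseudo-weave, whatever the overpasses are.
Already with three directions on $T^2$, a diagram in minimal position may fail to represent a weave, by an example of Omelchenko and Meshkov \cite[Section 4]{OM}.

For threads with crossing shadows, we write $a>b$ if $a$ passes over $b$.
A triple is \emph{cyclic} if it can be labeled so that $a>b>c>a$.
Two threads are \emph{parallel} if they stay at bounded distance from each other.
(This is weaker than the usage in \cite{Yos}.)
For parallel threads, $a\succeq b$ means that $b>p$ implies $a>p$ for every thread $p$.
They are \emph{comparable} if $a\succeq b$ or $b\succeq a$.

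Our first main theorem classifies pseudo-weaves.

\begin{main1}
Two pseudo-weaves in $\Sigma\times I$ are isotopic if and only if there is a $\Gamma$-equivariant bijection between their threads that preserves
\begin{itemize}
\item[(M1)] the relation $>$,
\item[(M2)] for each cyclic triple, the order in which two of its threads cross the third, and
\item[(M3)] for each incomparable parallel pair, which thread lies to the left of the other.
\end{itemize}
\end{main1}

\begin{main2}
Any two isotopic weaves in $\Sigma\times I$ are joined by an isotopy through weaves.
\end{main2}

The latter statement is false for pseudo-weaves (Theorem~\ref{thm:example}).
In particular, Theorem~\ref{thm:class} cannot be proved by third Reidemeister moves and interchanges alone.

\begin{main3}
A generic pseudo-weave in $\Sigma\times I$ is hyperbolic if and only if
\begin{itemize}
\item[(H1)] every region of its diagram is a disk,
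\item[(H2)] it has no twins, and
\item[(H3)] for $g=1$, it is not layered; for $g\geq2$, every thread has both an overpass and an underpass.
\end{itemize}
\end{main3}

Here, generic means that the projection is an ordinary link diagram.
Twins are parallel threads that no other threads hold apart; Section~\ref{sec:torus} defines them in terms of the diagram.
For two directions on $T^2$, there are no cyclic triples, and we recover \cite[Theorems 2.1 and 3.2]{Yos}.

Section~\ref{sec:tangle} proves the analogue of Theorem~\ref{thm:class} for tangles, which is the core of the paper.
Section~\ref{sec:isotopy} deduces the results on isotopies and gives the counterexample.
Section~\ref{sec:torus} treats hyperbolicity, and Section~\ref{sec:conway} treats Conway spheres.
We close with two questions in Section~\ref{sec:question}.

\section{Isotopies of taut tangles}
\label{sec:tangle}

A tangle diagram in a disk $E$ is \emph{taut} if it consists of embedded arcs, called strands, any two of which cross at most once.
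It is \emph{complete} if, in addition, any two strands cross.
Isotopies of tangles in $E\times I$ fix the boundary.
We use $>$ and cyclic triples as above.

Suppose that the strands of two taut diagrams join the same pairs of endpoints.
Then the same pairs of strands cross.
Three pairwise crossing strands can be drawn in two ways, distinguished by the order of the two crossings on any one of them.
The triple is \emph{inverted} if it is drawn differently in the two diagrams.

\begin{thm}
\label{thm:tangle}
Two taut diagrams joining the same pairs of endpoints represent isotopic tangles if and only if they have the same relation $>$ and no cyclic triple is inverted.
\end{thm}

Fundamental groups are based on the top face $E\times\{1\}$.
The \emph{meridian} at a point of a diagram is the Wirtinger generator there.
We freely use the sweeping lemma for pseudolines (see \cite{FW}): a taut diagram in a square, all of whose strands run from one side to the opposite side, is planar isotopic to a braid diagram.

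\begin{lem}
\label{lem:complete}
Let $D$ be a taut diagram with $n$ strands, and let $J\subset\partial E$ be an arc containing at most one endpoint of each strand.
Then $D$ becomes complete after attaching along $\partial E\setminus J$ a braid that depends only on the pairing of the endpoints.
Consequently, the tangle is homeomorphic to $(\text{disk},n\text{ points})\times I$.
Its group is free and is generated by the meridians at the endpoints outside $J$.
\end{lem}

\begin{proof}
Number the endpoints cyclically so that $1,\dots,m$ are those outside $J$.
Let $f(i)\in(i,i+2n)$ represent the other endpoint of the strand at $i$.
If $f(i)>f(i+1)$ for some $i<m$, the strands at $i$ and $i+1$ are disjoint, and we add a crossing between them.
This process stops with $f(1)<\dots<f(m)$.

Exactly $r=m-n$ strands have both ends outside $J$.
By monotonicity, their first ends are $1,\dots,r$ and their second ends are $n+1,\dots,m$.
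It follows that $f(i)=i+n$ for $i\leq n$.
Hence the diagram is complete, and it is a braid starting at $1,\dots,n$.
The remaining assertions follow.
\end{proof}

Let $a$ be a strand of a complete diagram, and fix one side of $a$.
On this side the other strands form a braid, which we orient away from $a$.
The meridians $x_c$ at its outer endpoints freely generate the group of the tangle without $a$.
Joining the ends of $a$ vertically to the top gives an element $\lambda_a$ of this group.

An \emph{ascending path} starts on $a$ along a strand that passes over $a$, and follows the braid to an outer endpoint.
At any crossing it may switch from the lower strand to the upper one.
These paths are mirror images of the cascade paths of \cite{BDV}.

\begin{lem}
\label{lem:ascend}
The letter $x_c$ occurs in the reduced word for $\lambda_a$ if and only if some ascending path ends on $c$.
\end{lem}

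\begin{proof}
The element $\lambda_a$ is a word in the meridians of the strands passing over $a$.
Rewriting it by the Wirtinger relations, crossing by crossing, introduces only strands reached by ascending paths.

Conversely, take an ascending path to $c$ with the shortest sequence of strands $c_0,\dots,c_k=c$.
These strands are distinct.
Deleting a strand sets its letter equal to $1$, so we may delete all strands except $a,c_0,\dots,c_k$.
By minimality, only $c_0$ passes over $a$, and every ascending path to $c$ uses all the $c_i$.

We use Milnor's expansion \cite{Mil}.
Send $x_{c_i}$ to $1+X_i$ in the ring $\bbZ\langle X_0,\dots,X_k\rangle$ modulo monomials with a repeated variable.
Each meridian of $c_i$ is sent to some $1+\xi$, where every monomial of $\xi$ contains $X_i$.
A Wirtinger relation therefore reads
\[
\xi=\xi'\pm(\eta\xi'-\xi'\eta),
\]
where $\xi,\xi'$ belong to the two lower arcs and $\eta$ to the upper arc.
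Thus the image of $\lambda_a-1$ is a signed sum of iterated brackets, one for each tree of ascending paths.

A non-zero bracket containing $X_k$ comes from a single path through all the strands, say $c_0,c_{i_1},\dots,c_{i_k}$.
It equals $[X_{i_k},[\dots,[X_{i_1},X_0]\dots]]$, and its only monomial ending in $X_0$ is $X_{i_k}\cdots X_{i_1}X_0$.
A path is determined by its sequence of strands.
Hence $X_k\cdots X_0$ has coefficient $\pm1$, and $x_c$ occurs in $\lambda_a$.
\end{proof}

Two strands of a complete diagram are \emph{adjacent} if their endpoints are adjacent on $\partial E$.
We orient such a pair in the same direction.
The next lemma restricts a minimal counterexample to Theorem~\ref{thm:tangle}.

\begin{lem}
\label{lem:adjacent}
Let $D_0,D_1$ be complete diagrams with at least four strands, the same endpoints, and the same relation $>$.
Suppose that their tangles are not isotopic, but become isotopic when any strand is deleted.
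Then each adjacent pair $a>b$ satisfies one of the following.
\begin{itemize}
\item[(A)] The crossing of $a$ and $b$ is the first crossing on both strands in one diagram, and the last on both in the other.
Moreover, in $D_0$, on the side of $a$ where $b$ crosses the other strands, some ascending path ends on $b$.
\item[(B)] Every triple containing $a$ and $b$ is cyclic.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: encoding by arcs.}
Let $F=[0,1]\times I$, with horizontal coordinate $x$, and regard the ball as $F\times[-1,1]$, with last coordinate $t$.
Let $a$ and $b$ run from $x=0$ to $x=1$ at constant heights, with $a$ higher.
They cut the other strands into braids, so we may arrange the following.
The other strands are monotone in $t$.
The strand $a$ lies in the level $t=-1/2$ for $x<1/2$ and in the level $t=1/2$ for $x>1/2$, and $b$ does the opposite.
They change levels in the rectangle $Q=\{x=1/2,\ |t|\leq1/2\}$, which meets no other strand.

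Without $a$ and $b$, the two tangles are isotopic, so they are equal as braids.
Straighten both to $P\times[-1,1]$, where $P\subset F$ is a finite set of punctures.
We use two level-preserving homeomorphisms that agree on the boundary of the ball, are the identity on $\partial F\times[-1,1]$, and are independent of $t$ near $Q$.

For $D_i$, the images of $a,b,Q$ project to embedded arcs $\alpha_i,\beta_i,\nu_i$ in $F\setminus P$.
A puncture lies above $\alpha_i$ exactly when its strand passes over $a$, and similarly for $\beta_i$.
It lies to the left of $\nu_i$ exactly when its strand crosses $a$ and $b$ before they cross each other.

Let $\alpha,\beta$ be any transverse pair of embedded arcs with these endpoints.
A \emph{cut} is an arc $\nu\subset F\setminus P$ from the top side to the bottom side that meets each of $\alpha,\beta$ once, at distinct points.
It passes through three regions of $F\setminus(\alpha\cup\beta)$: the top region, a middle region, and the bottom region.
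It is \emph{positive} if it meets $\alpha$ first, and \emph{negative} otherwise.

A positive cut defines a tangle $T(\nu)$ by placing $\alpha,\beta$ in the levels $\mp1/2$ to the left of $\nu$ and in the levels $\pm1/2$ to the right.
For a negative cut, we first make it positive by pushing a finger of $\alpha$ along $\nu$ across $\beta$.
The tangle $T(\nu)$ depends on $\nu$ only through its middle segment.

Removing a bigon region without punctures does not change $T(\nu)$.
If $\nu$ misses the bigon, its two sides lie in different levels, and the removal is an isotopy.
If a positive cut crosses it, the cut becomes negative, and the finger restores the bigon.
If a negative cut crosses it, the finger divides it into two bigons that miss the cut, and we remove those.

Deleting $b$ shows that $\alpha_0$ and $\alpha_1$ are homotopic in $F\setminus P$, and deleting $a$ shows the same for $\beta_0$ and $\beta_1$.
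A pair of arcs without such bigons is in minimal position, and is determined up to ambient isotopy by the two homotopy classes (see \cite[Chapters 1 and 2]{FM}).
So our tangles are $T(\nu_0)$ and $T(\nu_1)$ for two cuts of a single pair $\alpha,\beta$ in minimal position.
No puncture has changed sides with respect to any of the arcs.
Let $\mu_i$ be the middle segment of $\nu_i$.

\emph{Step 2: if $\mu_0$ and $\mu_1$ lie between two disjoint cuts $\nu',\nu''$, then so do all the punctures.}
Let $F'$ be the disk between $\nu'$ and $\nu''$.
The two tangles agree outside $F'\times[-1,1]$.
Suppose that some punctures lie outside $F'$, and delete all their strands.
The resulting tangles are isotopic by hypothesis.
Each outer part now consists of two arcs in different levels, so it is merely a collar.
Hence the two tangles in $F'\times[-1,1]$ are isotopic.
Then $T(\nu_0)$ and $T(\nu_1)$ are isotopic, a contradiction.

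\emph{Step 3: comparing the cuts.}
Let $k_i$ be the number of points of $\alpha\cap\beta$ to the left of $\nu_i$.

Suppose that $k_0=k_1$.
Then the cuts cross the same two edges of $\alpha\cup\beta$, so they have the same sign and the same middle region $R$.
They are negative, since otherwise $T(\nu_0)$ and $T(\nu_1)$ are isotopic.
Choose $\nu',\nu''$ to run closely along the two remaining parts of $\partial R$.
The top and bottom regions are disks, so we can choose them with no puncture of those regions between them.
By Step 2, all punctures lie in $R$, hence above $\alpha$ and below $\beta$.
This is (B).

Suppose that $k_0\neq k_1$.
Then the middle regions differ.
Otherwise, a simple loop in the top region and the common middle region would cross one of $\alpha,\beta$ twice, miss the other, and separate a point of $\alpha\cap\beta$ from $\partial F$.
This is impossible, as both arcs reach $\partial F$.

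Thus $\mu_0$ and $\mu_1$ are disjoint.
Push them slightly outward, and extend the copies to disjoint cuts $\nu',\nu''$ with no puncture of the top or bottom region between them.
By Step 2, these two regions contain no punctures, and every puncture is on the right of one of $\nu_0,\nu_1$ and on the left of the other.
More precisely, all lie to the right of the cut with the smaller $k_i$.
This gives the first assertion of (A).

Finally, suppose that no ascending path in $D_0$ ends on $b$.
Then ascending paths arrive at $b$ only along strands that pass over it.
So, in $\pi_1(F\setminus P)$, the element $\lambda_a$ is a word in the meridians of those strands at their crossings with $b$.
This means that $\alpha$ is homotopic into the part of $F\setminus P$ above $\beta$.
Minimal position gives $\alpha\cap\beta=\emptyset$, contrary to $k_0\neq k_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangle}]
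Necessity follows from Lemma~\ref{lem:ascend}, applied to crossing pairs and to cyclic triples.

For sufficiency, make both diagrams complete by attaching the same braid, as in Lemma~\ref{lem:complete}.
No triple involving a new crossing is inverted.
So it is enough to exclude a complete counterexample $D_0,D_1$ with the least number $n$ of strands.
We have $n\geq4$, since inverting a single non-cyclic triple is a third Reidemeister move.
Number the strands by $\bbZ/n\bbZ$ so that consecutive strands are adjacent, and apply Lemma~\ref{lem:adjacent}.

Every triple containing a pair of type (A) is inverted, and hence is not cyclic.
The triples $\{i,i+1,i+2\}$ then show that all adjacent pairs have the same type.
If the type is (B), then $\{1,2,3\}$ and $\{1,2,4\}$ are cyclic.
So $2$ passes over both of $3,4$ or under both, and $\{2,3,4\}$ is not cyclic.
This is a contradiction, so all pairs have type (A).

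Call a gap between consecutive endpoints a \emph{tip} if, in $D_0$, the two strands starting there cross each other before any other strand.
Exactly one of each two opposite gaps is a tip, and neighboring gaps cannot both be tips.
Hence the $2n$ gaps alternate between tips and non-tips, and $n$ is odd.

Let $a>b$ be adjacent.
Every ascending path to $b$ as in (A) uses all strands other than $a$.
Otherwise, delete an unused strand.
The tangles become isotopic, yet by Lemma~\ref{lem:ascend} the letter $x_b$ occurs in $\lambda_a$ for $D_0$ and not for $D_1$.
Indeed, in $D_1$ the strand $b$ has no crossings on that side of $a$.

Take such a path with distinct strands $c_1,\dots,c_{n-2},b$.
It stays between $a$ and $b$ until its last switch, because every strand crosses $b$ in the direction away from $a$.
If $c_j>a$ for some $j>1$, we could start on $c_j$ and omit $c_1$.
If $b>c_j$ for some $j<n-2$, we could follow $c_j$ to $b$ and omit $c_{n-2}$.
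Therefore $a$ has exactly one underpass, and $b$ has exactly one overpass.

Since $n\geq4$, no strand has both properties.
The two kinds of strands thus alternate around $\bbZ/n\bbZ$, so $n$ is even.
This contradiction completes the proof.
\end{proof}

\section{Isotopies of weaves}
\label{sec:isotopy}

Put $M=\Sigma\times I$ and $\wt M=\wt\Sigma\times I$.
Each shadow of a pseudo-weave is periodic, so it stays near a geodesic.
Parallel shadows are disjoint or equal.
Non-parallel shadows diverge at all their ends, and cross exactly when their ends are linked at infinity.
We orient the threads equivariantly, giving parallel threads the same direction.

A pseudo-weave is \emph{generic} if no two shadows coincide and no three share a point.
This can be achieved by a small isotopy through pseudo-weaves.
The stabilizer of a thread is a maximal cyclic subgroup of $\Gamma$, because an embedded circle cannot wind more than once around an annulus.

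An equivariant bijection of threads preserves stabilizers, so it moves threads a uniformly bounded distance.
We use it to transfer orientations, and call it \emph{admissible} if it satisfies (M1)--(M3).

\begin{thm}
\label{thm:class}
Two pseudo-weaves in $M$ are isotopic if and only if there is an admissible bijection between their threads.
\end{thm}

\begin{thm}
\label{thm:via}
Any two isotopic weaves in $M$ are joined by an isotopy through weaves.
\end{thm}

For a set $S$ of threads, let $G(S)$ be the fundamental group of $\wt M\setminus S$, based on the top plane.
Let $\Pi(S)$ be the set of homotopy classes of paths in $\wt M\setminus S$ from the top plane to the bottom plane.
The group $G(S)$ acts simply transitively on $\Pi(S)$.
A \emph{class} is an element of $G(S)$ or $\Pi(S)$.
It is \emph{supported} in $U\subset\wt\Sigma$ if it has a representative in $U\times I$.

The first lemma is a group-theoretic form of the arguments with linking numbers and Borromean rings in \cite[Section 2]{Yos}.

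\begin{lem}
\label{lem:invariance}
Let $f$ be a homeomorphism of $\wt M$ that preserves the top plane and moves points a bounded distance.
Suppose that $f$ carries a set of threads of one pseudo-weave onto a set of threads of another.
Then (M1)--(M3) hold for these sets, with incomparability tested within them.
\end{lem}

\begin{proof}
Let $R$ consist of one or two of the threads.
A vertical segment far from $R$ defines a class in $\Pi(R)$.
A thread $c$ not parallel to a member of $R$ defines $[c]\in G(R)$, by joining points far out on its two ends vertically to the top.
Since $f$ has bounded displacement, it preserves both kinds of classes.

For crossing threads, $[b]\in G(\{a\})$ is non-trivial exactly when $a>b$.
This proves (M1).

Let $a>b>c>a$.
The group $G(\{a,b\})$ is free on the meridian $x$ of $a$ and the meridian $y$ of one half of $b$.
The other half has meridian $y'=x^{\pm1}yx^{\mp1}$.
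Each of $y,y'$ is the ratio of two distant vertical segments in neighboring quadrants, so it is preserved.
The class $[c]$ is $y^{\pm1}$ or $y'^{\pm1}$, according to the half of $b$ that $c$ crosses.
These elements are distinct, which proves (M2).

Let $a,b$ be parallel, with $a>p>b$ and $b>q>a$.
Traverse $p$ and $q$ from left to right.
Then $[p],[q]$ freely generate $G(\{a,b\})$.
The loop going down on the far left and up on the far right is $[p][q]$ if $a$ is to the left of $b$, and $[q][p]$ otherwise.
This proves (M3).
\end{proof}

The next lemma lets us pass from finite sets of threads to all threads.

\begin{lem}
\label{lem:local}
The following hold for a generic pseudo-weave.
\begin{enumerate}
\item Let $S$ be finite, let $z\in S$, and let $H$ be a side of the shadow of $z$.
Forgetting $z$ is injective on the classes supported in $H$.
\item Let $C\subset\wt\Sigma$ be a compact disk, and let $S$ be the set of threads whose shadows meet $C$.
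There is a disk $E\supset C$, meeting no other shadow, such that $(E\times I)\setminus S\to\wt M\setminus S$ induces an isomorphism on $\pi_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The vertical strip containing $z$ is punctured at most once by each thread of $S\setminus\{z\}$.
The meridians of the punctures are thus independent in the abelianization of $G(S\setminus\{z\})$, a free group by Lemma~\ref{lem:complete}.
So they freely generate a subgroup, and the punctured strip is $\pi_1$-injective.
By van Kampen's theorem, so is each of its sides.
A homotopy between two representatives in $H\times I$ can therefore be chosen in $H\times I$, where it misses $z$.

(2) Start with a large disk outside which the shadows of $S$ are disjoint rays.
The other shadows meet it in finitely many arcs, all disjoint from $C$.
Cut along one such arc and discard the side not containing $C$, together with a thin neighborhood of the arc.
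Each strand of $S$ meets $C$ and crosses the arc at most once.
So the strands of $S$ in the discarded part form a braid, and the group is unchanged.
Repeat until no such arc remains.
\end{proof}

Let $N$ denote the group $G(S)$ for the set of all threads.
By (2) and Lemma~\ref{lem:complete}, $N$ is locally free.
Also by (2), a class for the set of all threads is determined by its images for the finite subsets.

We need one convention.
Let $L_0,L_1$ be pseudo-weaves, neither having coincident shadows, and identify their threads by an admissible bijection.
A parallel pair is \emph{swapped} if its left-right order differs in $L_0$ and $L_1$.
A swapped pair is comparable by (M3), and it belongs to two different components by equivariance.
Order the components by their numbers of overpasses, breaking ties arbitrarily.
For a swapped pair, put $a>b$ if the component of $a$ is the larger.
Then $a\succeq b$.
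Consequently,
\begin{equation}
\label{eq:swap}
\text{extending $>$ to swapped pairs creates no new cyclic triples.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
An ambient isotopy of $M$ lifts to an equivariant isotopy of bounded displacement, so Lemma~\ref{lem:invariance} gives necessity.
For the converse, we may assume that $L_0$ and $L_1$ are generic.
We identify their threads, and use subscripts to distinguish their groups.

\emph{Step 1: finite sets.}
Let $S$ be a finite set of threads, and let $D_i$ be its diagram for $L_i$ in a large disk.
The cyclic orders of the endpoints differ only within parallel families.
For each family, let $\sigma$ be the braid from its order in $L_0$ to its order in $L_1$ in which just the swapped pairs cross, once each, according to $>$.
This braid is well defined, since different components can be placed at different heights.

Attach $\sigma$ at the forward end of the family in $D_0$, and at the backward end in $D_1$.
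We get taut diagrams with the same endpoints and the same relation $>$.
No cyclic triple is inverted, by (M2) and \eqref{eq:swap}.
Theorem~\ref{thm:tangle} gives an isomorphism $G_0(S)\to G_1(S)$ and a compatible bijection $\Pi_0(S)\to\Pi_1(S)$.
We denote both by $\phi_S$.

On the meridians at either end of a family, $\phi_S$ is the Wirtinger substitution of $\sigma$.
It preserves distant vertical segments in directions that are not ends of threads.
These properties determine $\phi_S$.
Hence the maps $\phi_S$ commute with $\Gamma$ and with forgetting threads.

The substitution for a meridian of $a$ involves only threads reached from $a$ by increasing chains of swapped pairs.
The length of such a chain is bounded by the number of components.
So all these threads lie within a distance $d$ of $a$, where $d$ is independent of $a$ and $S$.

\emph{Step 2: all threads.}
Let $w$ be a class for all threads of $L_0$, supported in a disk $C$.
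For a thread $z$ far from $C$, let $H_z$ be the side of its $L_1$-shadow containing $C$.
We claim that, for all but finitely many $z$, the class $\phi_S(w)$ is supported in $H_z$ for every finite $S\ni z$.

Among the $L_0$-shadows parallel to $z$ that miss $C$ and lie on the same side of it as $z$, take the nearest to $C$.
Let $H$ be its side containing $C$.
Apply Lemma~\ref{lem:complete} to the diagram of $S$ in $H$, with $J$ along $\partial H$.
It expresses $w$ by the meridians at the ends of threads in $H$, together with a distant vertical segment if $w$ is a path.

The ends in $H$ of a family not parallel to $z$ also lie in $H_z$.
So the images of their meridians are supported in $H_z$, as is the image of the vertical segment.
A thread in $H$ parallel to $z$ either meets $C$ or lies on the opposite side of $C$.
If $z$ is far enough from $C$, all parallel threads within distance $d$ of such a thread lie in $H_z$.
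This proves the claim.

Choose a disk $C'\supset C$ meeting the $L_1$-shadows of all exceptional threads.
Let $S'$ and $E$ be given by Lemma~\ref{lem:local}(2) for $C'$ and $L_1$.
Then $\phi_{S'}(w)$ has a representative $w'$ in $E\times I$, which misses all threads of $L_1$.
For $S\supset S'$ and $z\in S\setminus S'$, both $w'$ and $\phi_S(w)$ are supported in $H_z$.
Lemma~\ref{lem:local}(1) and induction on $|S\setminus S'|$ show that $w'$ represents $\phi_S(w)$.

This determines the class $\phi(w)=w'$ uniquely.
Exchanging $L_0$ and $L_1$ gives the inverse map.
Thus $\phi$ is a $\Gamma$-equivariant isomorphism $N_0\to N_1$, together with a compatible bijection of path classes.
It sends each oriented meridian to a conjugate of an oriented meridian of the same thread.
Indeed, each $\phi_S$ does so, and Lemma~\ref{lem:local}(2) lifts the conjugacy to $N_1$.

\emph{Step 3: the homeomorphism.}
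Let $X_i$ be the exterior of $L_i$.
It is irreducible with incompressible boundary, because the components have infinite order in $\Gamma$ and their meridians have infinite order in $N_i$.
The top surface splits $\pi_1X_i$ as $N_i\rtimes\Gamma$.
So $\phi$ extends to an isomorphism $\Phi\colon\pi_1X_0\to\pi_1X_1$ preserving the top group.
The conjugates of the bottom group are the stabilizers of path classes, so they are preserved too.

The peripheral group of a component is the centralizer of its meridian $m$.
To see this, note that $H_1(N_i)$ is freely generated by the threads, so a centralizing element stabilizes the thread of $m$.
After multiplication by a power of a longitude, it lies in $N_i$.
It is then a power of $m$, since $N_i$ is locally free and $m$ is not a proper power.

Hence $\Phi$ respects the peripheral structure.
By Waldhausen \cite[Corollary 6.5]{Wal}, such an isomorphism between Haken manifolds with incompressible boundary is induced by a homeomorphism.
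It preserves oriented meridians, so it extends to $h\colon(M,L_0)\to(M,L_1)$.
The map $h$ induces the identity on $\Gamma$, so it preserves the orientations of the components, and thus that of $M$.
It therefore preserves each boundary surface.
A homeomorphism of $\Sigma\times I$ that preserves both boundary surfaces and induces the identity on $\Gamma$ is isotopic to the identity \cite{Wal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:via}]
Let $L_0,L_1$ be isotopic weaves, and take an admissible bijection.

If $g\geq2$, corresponding threads have the same shadow.
In each weave, the threads over one shadow are stacked in weakly decreasing order for $\succeq$.
The bijection preserving the stacking order thus differs from ours by permuting threads with $a\succeq b\succeq a$.
So it also satisfies (M1), and linear interpolation of heights is the required isotopy.

If $g=1$, first translate the components slightly so that no shadows coincide.
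Move each shadow at constant speed, keeping its slope, from its position in $L_0$ to its position in $L_1$.
For a cyclic triple, the signed distance between the two crossings on one of its lines is an affine function of time.
By (M2), it never vanishes.
Two parallel shadows meet only if they are swapped.
By \eqref{eq:swap}, the threads over any point at any time are therefore linearly ordered by $>$.

Near each point and time, assign constant heights to the branches in this order.
A partition of unity on $T^2\times[0,1]$ combines these into heights that respect $>$ wherever shadows meet.
This is an isotopy through weaves.
Linear interpolation of heights joins its two ends to $L_0$ and $L_1$.
\end{proof}

We now show that straightness is needed in Theorem~\ref{thm:via}.
Some pairs of arrangements of six pseudolines cannot be joined without inverting a triangle twice; see \cite{BFRR} and the references there.
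The example builds this phenomenon into a link.

\begin{thm}
\label{thm:example}
There are two isotopic pseudo-weaves in $T^2\times I$ that are not joined by an isotopy through pseudo-weaves.
\end{thm}

\begin{proof}
Take a quadrilateral with rational vertices, close to a square.
Choose it so that its sides and diagonals span lines of six distinct slopes, none horizontal or vertical.
Let $V,V'$ be the lines of two opposite sides, directed from their common point toward the quadrilateral.
Put $V_1=V_3=V$ and $V_2=V_4=V'$.
Name the other side lines $Y_1,Y_3$ and the diagonals $Y_2,Y_4$, so that the vertices are $V_i\cap Y_i\cap Y_{i+1}$ for $i\in\bbZ/4\bbZ$.

A point reflection gives a second arrangement.
Give each of its lines the name and direction of the parallel line in the first.
The $Y_i$ cross $V$ and $V'$ after $V\cap V'$ in the first arrangement, and before it in the second.
In both, bend the lines near the four triple points so that $Y_i$ precedes $Y_{i+1}$ along $V_i$.

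Double every line.
The copies of $Y_i$ are $Y_i^-$ and $Y_i^+$, in this order along $V$ and $V'$.
For $i=1,2$, name the copies $v_i,v_{i+2}$ of $V_i$ so that $v_{i+2}$ separates $v_i$ from $Y_{i+2}\cap Y_{i+3}$.
This rule gives the same left-right order in both arrangements.
Make each triple
\[
\Lambda_i=\{v_i,\,Y_i^+,\,Y_{i+1}^-\}
\]
cyclic, in the same way in both, and put $\Lambda_i$ over $\Lambda_j$ for $1\leq i<j\leq4$.
The two resulting tangles are isotopic, layer by layer.

Take six closed geodesics with these slopes through a point of $T^2$.
Double them, and insert either tangle in a small disk $E$ about the point.
Use the same generic diagram outside $E$.
Add a horizontal component $p$ and a vertical component $q$, both missing $E$, with $p>q$.
For each doubled pair $K,K'$, put $q>K>p$ and $p>K'>q$ at all crossings.
We obtain isotopic pseudo-weaves $L_0,L_1$, in which threads of $K$ and $K'$ are incomparable.

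Every admissible bijection between them is the evident one, up to a deck transformation.
Indeed, it preserves each component by (M1), and we may normalize it to fix the threads of $p$ and $q$.
By (M2), it preserves the position of each thread of $K$ relative to the lattice of crossings of $p$ and $q$, so it fixes that thread.
By (M3), it then fixes the threads of $K'$.

Suppose that an isotopy through pseudo-weaves joins $L_0$ to $L_1$, and follow the twelve threads through one lift of $E$.
Conditions (M2) and (M3) hold at all times.
So $Y_i^+$ always precedes $Y_{i+1}^-$ along $v_i$.
For $i=3,4$, the shadow of $v_i$ separates their crossing from $v_{i-2}$, so the same order holds along $v_{i-2}$.
Also, $Y_i^-$ always precedes $Y_i^+$ along $v_1$ and $v_2$.
Thus each of the eight threads $Y_i^\pm$ is strictly preceded by another of them along $v_1$ or $v_2$.

Let $O$ be the crossing of $v_1$ and $v_2$.
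The eight threads cross $v_1$ and $v_2$ after $O$ at the start, and before $O$ at the end.
At the first time that one of their shadows contains $O$, its predecessor already crosses $v_1$ or $v_2$ before $O$.
This is a contradiction.
\end{proof}

\section{Essential tori and annuli in weave complements}
\label{sec:torus}

Let $L$ be a generic pseudo-weave with exterior $X$.
We call $L$ \emph{hyperbolic} if $X$, with its torus boundary components removed, has a complete hyperbolic metric of finite volume with totally geodesic boundary.
For $g=1$, no boundary remains.
Since $X$ is irreducible with incompressible boundary, Thurston's theorem \cite{Thu} says that $L$ is hyperbolic exactly when $X$ contains no essential torus or annulus.

We call $L$ \emph{layered} if its components can be divided into two non-empty sets so that the first passes over the second at every crossing between them.
Distinct parallel threads $a,b$ are \emph{twins} if
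\begin{itemize}
\item[(T1)] $a\succeq b$ and $b\succeq a$,
\item[(T2)] for no cyclic triple $\{a,p,q\}$ does the crossing of $p$ and $q$ lie between the shadows of $a$ and $b$, and
\item[(T3)] every parallel thread between them is comparable with $a$.
\end{itemize}

\begin{thm}
\label{thm:hyp}
A generic pseudo-weave in $\Sigma\times I$ is hyperbolic if and only if it satisfies (H1)--(H3).
\end{thm}

As in \cite{FH,CR}, we exclude tori that are trivial in $\Gamma$ by using freeness in the universal cover.
The other tori are handled by Lemma~\ref{lem:invariance}.

\begin{lem}
\label{lem:torus}
If $X$ contains an essential torus $T$, then either $g=1$ and $L$ is layered, or $L$ has twins belonging to different components.
\end{lem}

\begin{proof}
Suppose that $T$ is incompressible in $M$.
Then $g=1$, and $T$ is isotopic in $M$ to a level torus.
Both sides contain components of $L$.
If a thread $b$ above $T$ crosses a thread $a$ below it, then $[b]$ is trivial in $G(\{a\})$, so $b>a$.
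Hence $L$ is layered.

Otherwise, $T$ lies in a ball or bounds a solid torus in $M$.
Since $N$ is locally free, $\pi_1T$ has non-trivial image in $\Gamma$.
So $T$ bounds a solid torus $V$ with homotopically non-trivial core.
Let $\wt V$ be a lift, with stabilizer $\langle\gamma\rangle$.
It contains a thread, since $T$ is incompressible in $X$.
By maximality of stabilizers, every thread $a\subset\wt V$ has stabilizer $\langle\gamma\rangle$.

The group of $(\wt M\setminus a)/\langle\gamma\rangle$ is $\bbZ^2$, because the shadow of $a$ covers an embedded core of the annulus $\wt\Sigma/\langle\gamma\rangle$.
The torus $\partial\wt V/\langle\gamma\rangle$ is $\pi_1$-injective there: its meridian links $a$ once, and its longitude maps to $\gamma$.
So the group of $(\wt V\setminus a)/\langle\gamma\rangle$ embeds in $\bbZ^2$.
It follows that each component of $L$ in $V$, taken alone, is a core of $V$.

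Since $T$ is not boundary-parallel, $\wt V$ contains two threads $a,b$ from different components.
An isotopy between the two cores lifts to a bounded isotopy supported in $\wt V$ that takes $a$ to $b$.
It fixes all threads outside $\wt V$, including all those crossing $a$.
By Lemma~\ref{lem:invariance}, (M1) gives (T1), and (M2) gives (T2).
Condition (M3) gives (T3) for threads outside $\wt V$.
A thread inside $\wt V$ is comparable with $a$ by the argument for (T1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
We first prove necessity.
If (H1) fails, some essential simple closed curve of $\Sigma$ misses the diagram, and the vertical annulus over it is essential.
If (H3) fails for $g=1$, a torus between the layers is essential.
If it fails for $g\geq2$, a longitude of some component is homotopic into $\partial M$.
This is impossible for hyperbolic $L$, as a closed geodesic boundary surface carries no parabolic element.

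Suppose that $a,b$ are twins, with common stabilizer $\langle\gamma\rangle$, and let $R$ be the strip between their shadows.
Call another thread $c$ meeting $R\times I$ \emph{upper} if $c>a$ or $c\succeq a$, and \emph{lower} otherwise.
By (T2) and (T3), upper threads pass over lower threads at all crossings in $R$.
By (T1), both $a$ and $b$ pass under the upper threads and over the lower ones.
A partition of unity gives a $\gamma$-invariant graph over $R$, bounded by $a$ and $b$, that misses all other threads.
Thus a non-trivial loop is homotopic into two different cusps of a cover of $M\setminus L$, and $L$ is not hyperbolic.

Conversely, assume (H1)--(H3).
By Lemma~\ref{lem:torus}, $X$ has no essential torus.
It is not Seifert fibered.
This is clear for $g\geq2$.
For $g=1$, condition (H1) gives at least four boundary tori, and a Seifert fibered space with that many contains an essential torus.
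An irreducible atoroidal manifold containing an essential annulus with both boundary curves on tori is Seifert fibered \cite[Section 1.2]{Hat}.
So it remains to exclude, for $g\geq2$, an essential annulus $A$ with a boundary curve on $\partial M$, say on the top.

Suppose that the other boundary curve is on the bottom.
A lift of $A$ separates $\wt M$, stays near the vertical strip over a geodesic, and has threads on both sides.
Threads on different sides have unlinked ends, so their shadows are disjoint.
But (H1) implies that the union of all shadows is connected.

If the other boundary curve is on the top, then $A$ is boundary-parallel in $M$, and cuts off a solid torus $V$ containing a component of $L$.
If it is on the torus around a component $K$, let $V$ be a regular neighborhood of the union of $A$ and the tube around $K$.
In both cases, $V$ is a solid torus meeting the top in an essential annulus.
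A lift of $V$ contains a thread $a$, and contains only threads parallel to $a$.
A bounded homotopy within this lift moves $a$ to the top.
So $[a]$ is trivial in $G(\{p\})$ for every $p$ crossing $a$.
Then $a$ has no underpass, contrary to (H3).
\end{proof}

The twins in Lemma~\ref{lem:torus} belong to different components, which gives the following.

\begin{cor}
If no two components of a generic pseudo-weave are homotopic in $M$ as unoriented loops, then it is hyperbolic if and only if it satisfies (H1) and (H3).
\end{cor}

\section{Conway spheres for pseudo-weaves}
\label{sec:conway}

Yoshida \cite[Theorem 4.1]{Yos} used normal surfaces to exclude essential four-punctured spheres for weaves with two directions.
Lemma~\ref{lem:complete} gives the result for all pseudo-weaves and any larger number of punctures.

\begin{thm}
\label{thm:conway}
If a sphere $S\subset M$ meets a pseudo-weave $L$ transversely in more than two points, then $S\setminus L$ is compressible in $M\setminus L$.
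\end{thm}

\begin{proof}
We may assume that $L$ is generic.
Suppose that $S\setminus L$ is incompressible, and hence $\pi_1$-injective.
Lift $S$ into $E\times I$ for a disk $E\subset\wt\Sigma$ in general position.
The arcs of the shadows in $E$ form a taut diagram.
By Lemma~\ref{lem:complete}, disks disjoint from the tangle cut $E\times I$ into balls, each containing one unknotted strand.
An innermost disk argument moves the lifted sphere off these disks.
Its non-abelian free group then embeds in $\bbZ$, which is absurd.
\end{proof}

A link is \emph{$\pi$-hyperbolic} if it is the singular locus of a finite-volume hyperbolic orbifold structure with cone angle $\pi$.
By \cite[Theorem 4.2]{Yos}, a consequence of the orbifold theorem, a hyperbolic link in $T^2\times I$ without essential Conway spheres is $\pi$-hyperbolic.

\begin{cor}
Every hyperbolic pseudo-weave in $T^2\times I$ is $\pi$-hyperbolic.
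\end{cor}

\section{Further questions}
\label{sec:question}

\subsection{The number of directions}
The example in Theorem~\ref{thm:example} has fourteen components and eight slopes.
For finite arrangements with at most four parallel families, no triangle needs to be inverted twice \cite{BFRR}.
That result does not allow interchanges of parallel lines.

\begin{ques}
What is the least number of slopes for which Theorem~\ref{thm:example} holds?
\end{ques}

\subsection{Non-primitive components}
A non-primitive curve in minimal position has parallel lifts that cross infinitely often, so Theorem~\ref{thm:tangle} does not apply to it.

\begin{ques}
Can Theorem~\ref{thm:class} be extended to all diagrams of essential curves in minimal position, by adding braid data for each parallel family?
\end{ques}

\end{document}
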